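# Zero density in short strips from the two-constants theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ye's theorem that a short-interval moment bound for a tempered automorphic $L$-function implies a zero-density estimate of Guth–Maynard type in short strips. We replace the zero-detecting method, with its Mellin integral and its two types of zeros, by one application of the sub-mean-value inequality. This bounds the number of zeros by the measure of a single subset of the critical line. The same argument gives all four branches of Ye's estimate for $\zeta(s)$, without quoting any zero-density theorem.

## 1. Introduction

Let $N_L(\sigma;T,T+H)$ count, with multiplicity, the zeros $\rho=\beta+i\gamma$ of $L(s)$ with $\beta>\sigma$ and $T\le\gamma\le T+H$. We use only two properties of $L$.

**(A)** For $\Re s>1$ we have $L(s)=\sum\lambda_n n^{-s}$ and $1/L(s)=\sum\mu_n n^{-s}$, where $\lambda_n,\mu_n\ll_\varepsilon n^\varepsilon$ for every $\varepsilon>0$.

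**(B)** For some $s_0\in\mathbb C$ and some integer $C\ge1$, the function $(s-s_0)L(s)$ is entire and is $O((1+|s|)^C)$ for $\Re s\ge-1$.

Both hold for $\zeta(s)$. They also hold for $L(s,\pi)$ when $\pi$ is a globally tempered unitary cuspidal representation of $\mathrm{GL}_d(\mathbb A_K)$ over a number field $K$. Indeed, the local parameters at finite places have modulus at most $1$, so $|\lambda_n|$ and $|\mu_n|$ are at most the divisor function $\tau_{d[K:\mathbb Q]}(n)$. Property (B) is the standard analytic continuation and convexity bound ([GJ], [IK, Chapter 5]).

**Theorem 1.** *Let $L$ satisfy (A) and (B). Fix $0<a\le1$, $\ell>0$ and $\theta\ge a$. Suppose that, for every $\eta>0$ and all sufficiently large $U$,*
$$
\int_U^{U+U^a}|L(\tfrac12+it)|^{2\ell}\,dt\ll_\eta U^{\theta+\eta}.\tag{1}
$$
*Put*
$$
\kappa=\max\{2-\sigma,\ \sigma+\tfrac35,\ 3\sigma-1\},\qquad
D=\max\left\{\frac{3a}{\kappa},\ \frac{4\theta}{\ell(2\sigma-1)+4(1-\sigma)}\right\}.
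$$
*Then for every $\varepsilon>0$, uniformly for $\frac12\le\sigma<1$ and $T\ge3$,*
$$
N_L(\sigma;T,T+T^a)\ll T^{D(1-\sigma)+\varepsilon}.
$$

The main theorem of Ye [Ye, Theorem 1.1] is this statement for $L(s,\pi)$, $\ell\ge1$ and $\sigma\ge3/5$, with $15a/(3+5\sigma)$ in place of $3a/\kappa$. Since $\kappa\ge\sigma+3/5$, Theorem 1 contains it. Ye's second theorem [Ye, Theorem 1.2] is a special case as well.

**Corollary 2.** *For $2/3\le a\le1$, $1/2\le\sigma<1$ and $T\ge3$,*
$$
N_\zeta(\sigma;T,T+T^a)\ll_{a,\varepsilon}T^{aA(\sigma)(1-\sigma)+\varepsilon},\qquad
A(\sigma)=\begin{cases}
3/(2-\sigma),&1/2\le\sigma\le7/10,\\
15/(3+5\sigma),&7/10\le\sigma\le4/5,\\
3/(3\sigma-1),&4/5\le\sigma\le5/6,\\
2,&5/6\le\sigma<1.
\end{cases}
$$

*Proof.* Iwaniec [Iw] proved (1) for $\zeta$ with $\ell=2$ and $\theta=a=2/3$. By subdivision it holds with $\ell=2$ and $\theta=a$ for all $a\in[2/3,1]$. Then $D=a\max\{3/\kappa,2\}=aA(\sigma)$. ∎

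### Previous work

For $\zeta$ and $a=1$, the three choices of $\kappa$ give the exponents of Ingham [In], Guth and Maynard [GM], and Huxley [Hu]. Ye and Zhang [YZ] deduced short-strip estimates from short-interval moments. Ye [Ye] combined their framework with the large values estimate of [GM] and the Type II argument of Maynard and Pratt [MP]. His proof of Corollary 2 quotes three of its four branches from [YZ].

Ye's proof follows the zero-detecting method [Mo, Chapter 12]. A contour shift shows that at each zero either a Dirichlet polynomial or an integral is large, and the two kinds of zeros are counted separately. Recent related work also relies on zero-detecting polynomials at well-spaced points [TTY, Lemma 39], [CGL, §12], [Co], [PW, §11], [Pi]. I know of no proof of Ye's theorem other than his own.

A formally verified proof of the Riemann hypothesis for $\zeta$ and for Dirichlet $L$-functions was announced in November 2026 [Al]. It supersedes the statement of Corollary 2, but the announced result does not cover general $\pi$. We do not use it.

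### What is new

The new step is Lemma 3 below. We cut the mollified series into blocks and treat its analytically continued tail as one more block. A block supported on $n>N$, multiplied by $N^s$, has polynomial growth in the *whole* half-plane $\Re s\ge1/2$. Its size at a zero is therefore controlled by its size on the critical line, whether or not it is a polynomial. So all zeros can be treated alike, and it remains only to measure one set on the critical line. Section 6 lists the steps of Ye's proof that this removes.

The tools themselves are classical.

- The inequality behind Lemma 3 is the two-constants theorem of F. and R. Nevanlinna and Ostrowski.
- Jensen-type formulas and convexity underlie the early density theorems of Bohr–Landau, Carlson and Ingham. The Poisson integral of $\log|\zeta|$ over the critical line appears in [BSY].
- Multiplying a tail by $N^s$ is a device from M. Riesz's convergence theorem and Newman's proof of the prime number theorem.
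- The short mollifier and the raising of polynomials to powers are standard. The choice of lengths and the exponent comparison in Lemma 4 follow [GM, §13.1] and [Ye].

Like Ye, we take the Guth–Maynard estimate for Dirichlet polynomials as an input. What we simplify is the passage from that estimate and (1) to the zeros.

## 2. Three quoted facts

We write $|E|$ for the Lebesgue measure of a set $E$.

**The local zero count.** By (A), $|L(2+it)|\gg1$. By (B) and Jensen's formula on the discs of radii $2$ and $3$ about $2+it$,
$$
N_L(\tfrac12;t,t+1)\ll\log t\qquad(t\ge3).\tag{2}
$$

**The sub-mean-value inequality.** If $G$ is holomorphic and bounded on $\Re s\ge1/2$, and $\rho=\beta+i\gamma$ with $\beta>1/2$, then
$$
\log^+|G(\rho)|\le\frac1\pi\int_{\mathbb R}\log^+|G(\tfrac12+it)|\,
\frac{(\beta-\frac12)\,dt}{(\beta-\frac12)^2+(t-\gamma)^2}.\tag{3}
$$
To see this, put $s=\frac12+i\gamma+(\beta-\frac12)\frac{1+z}{1-z}$. The function $\log^+|G|$ is subharmonic in $|z|<1$, so its value at $z=0$ is at most its mean on $|z|=r$. Let $r\to1$ and use bounded convergence.

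**Large values.** Let $Q,H\ge2$, $V>0$ and $|c_n|\le1$. In any interval of length $2H$, the set of $t$ with $\bigl|\sum_{Q<n\le2Q}c_nn^{-it}\bigr|\ge V$ has measure
$$
\ll_\varepsilon(QH)^\varepsilon\left(\frac{Q^2}{V^2}+
\min\left\{\frac{HQ}{V^2},\ \frac{Q^{18/5}+HQ^{12/5}}{V^4},\ \frac{HQ^4}{V^6}\right\}\right).\tag{4}
$$
The three entries come from the mean value theorem, the Guth–Maynard theorem and the Halász–Montgomery–Huxley estimate; see [GM, Theorem 1.1 and (1.1)]. There they bound the size $R$ of a $1$-separated subset. Taking a maximal such subset shows that the measure is at most $2R$. Translating or reflecting the interval does not affect the condition $|c_n|\le1$.

## 3. The blocks and the exceptional set

It suffices to prove Theorem 1 for each fixed $\sigma\in(1/2,1)$ and large $T$. Indeed, the case $\sigma=1/2$ follows from (2). Uniformity then follows by using a finite mesh of values of $\sigma$, because $N_L$ is nonincreasing in $\sigma$ and $D(1-\sigma)$ is continuous on $[1/2,1]$.

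Put
$$
H=T^a,\qquad Z=T^{D/2},\qquad I=[T-\tfrac12H,\ T+\tfrac32H].
$$
The bound to be proved is $Z^{2-2\sigma}T^\varepsilon$. The definition of $D$ gives
$$
H\le Z^{2\kappa/3},\qquad T^\theta Z^{-\ell(\sigma-1/2)}\le Z^{2-2\sigma}.\tag{5}
$$

Fix $\delta$ with $0<\delta<\sigma-\frac12$, and put $\alpha=\sigma-\frac12-\delta>0$. Implied constants may depend on $L,a,\ell,\theta,\sigma,\delta$.

Let $X=Z^\delta$, and let $N$ run through the geometric progression
$$
X,\ 2^\delta X,\ 2^{2\delta}X,\ \dots,\ Y,
$$
where $Y$ is the first term exceeding $Z^{1/2}$. There are $O(\log T)$ terms.

Put $M(s)=\sum_{n\le X}\mu_nn^{-s}$. By (A) and the divisor bound,
$$
L(s)M(s)=1+\sum_{n>X}b_nn^{-s}\qquad(\Re s>1),
$$
with $b_n\ll_\varepsilon n^\varepsilon$ uniformly in $X$. Define
$$
F_N(s)=\sum_{N<n\le2^\delta N}b_nn^{-s}\quad(N<Y),\qquad
F_Y=LM-1-\sum_{N<Y}F_N.
$$
Thus $F_Y$ is the meromorphic continuation of $\sum_{n>Y}b_nn^{-s}$.

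Let $E$ be the set of $t\in I$ such that
$$
|(LM)(\tfrac12+it)|>Y^\alpha
\qquad\text{or}\qquad
|F_N(\tfrac12+it)|>N^\alpha\ \text{ for some }N<Y.\tag{6}
$$
Summing a geometric series to bound $F_Y$, we obtain
$$
F_N(\tfrac12+it)\ll N^\alpha\qquad\text{for }t\in I\setminus E\text{ and every }N,\text{ including }N=Y.\tag{7}
$$

## 4. The number of zeros is bounded by the measure of $E$

**Lemma 3.** $N_L(\sigma;T,T+H)\ll|E|\log T$.

*Proof.* Let $\rho=\beta+i\gamma$ be one of the zeros counted. By (A), $\sigma<\beta\le1$. Since $\sum_{N\le Y}F_N(\rho)=-1$, there is an $N\le Y$ with $|F_N(\rho)|\gg1/\log T$. For this $N$ put
$$
G(s)=W(s)\,N^{s-\sigma+\delta}F_N(s),\qquad
W(s)=\frac{s-s_0}{\rho-s_0}\,(1+s-\rho)^{-C}.
$$
The factor $W$ removes the pole and the growth of $L$. On $\Re s\ge1/2$ we have $|1+s-\rho|\ge1/2$, and hence $|1+s-\rho|\gg1+|s-\rho|$. So $G$ is holomorphic there, and by (B)
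$$
W(\rho)=1,\qquad W(s)\ll1,\qquad W(s)L(s)\ll T^C.
$$

The function $G$ has three properties:

1. $|G(\rho)|\gg X^\delta/\log T$, so that $\log^+|G(\rho)|\gg\log T$.
2. $G(\frac12+it)\ll1$ for $t\in I\setminus E$.
3. $G(s)\ll T^CY^4$ on $\Re s\ge1/2$, so that $\log^+|G(s)|\ll\log T$ there.

The first holds because $\beta>\sigma$ and $N\ge X$. The second is (7). For the third, if $\Re s\ge2$ then
$$
|N^sF_N(s)|\le\sum_{n>N}|b_n|(N/n)^2\ll Y^2.
$$
If $1/2\le\Re s\le2$, then each of $N^s$, $M(s)$ and $\sum_{X<n\le Y}|b_nn^{-s}|$ is trivially $O(Y^2)$. The claim then follows from the definition of $F_N$ and the bounds for $W$ and $WL$.

Now apply (3). Since $\sigma<\beta\le1$, its kernel is $\ll1/(1+(t-\gamma)^2)$. In particular, the kernel has integral $O(1/H)$ over $\mathbb R\setminus I$. The three properties give
$$
\log T\ll1+\log T\left(\frac1H+\int_E\frac{dt}{1+(t-\gamma)^2}\right).
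$$
For large $T$ it follows that
$$
1\ll\int_E\frac{dt}{1+(t-\gamma)^2},
$$
uniformly in $\rho$. Sum this over the zeros counted, with multiplicity. By (2), $\sum_\rho(1+(t-\gamma)^2)^{-1}\ll\log T$ for every real $t$, and the lemma follows. ∎

## 5. The measure of $E$

**Lemma 4.** $|E|\ll Z^{2-2\sigma+(13+3\ell)\delta}\log T$.

*Proof.* We bound the measure of each of the $O(\log T)$ sets in (6).

The interval $I$ is covered by four intervals $[U,U+U^a]$ with $T/2\le U\le2T$. Also $M(\frac12+it)\ll X$. By Chebyshev's inequality, (1) and (5), the first set in (6) has measure
$$
\ll T^\theta Z^\delta X^{2\ell}Y^{-2\ell\alpha}\le Z^{2-2\sigma+(1+3\ell)\delta}.
$$

Now let $N<Y$, so that $Z^\delta\le N\le Z^{1/2}$. Let $k$ be the largest integer with $N^k\le Z$, and put $Q=N^k$. Then $2\le k\le1/\delta$ and $Q>Z^{k/(k+1)}$, so
$$
Z^{2/3}\le Q\le Z.
$$
Since $2^{\delta k}\le2$, we can write
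$$
Q^{1/2}F_N(\tfrac12+it)^k=\sum_{Q<n\le2Q}c_nn^{-it},
$$
where $c_n\ll Z^\delta$ by the divisor bound. If $|F_N(\frac12+it)|>N^\alpha$, this sum has modulus greater than $Q^{\sigma-\delta}\ge Q^\sigma Z^{-\delta}$. Normalize the coefficients and apply (4) with $V\asymp Q^\sigma Z^{-2\delta}$. The set of such $t\in I$ has measure
$$
\ll Z^{13\delta}\Bigl(Z^{2-2\sigma}+
\min\bigl\{HQ^{1-2\sigma},\ Q^{18/5-4\sigma}+HQ^{12/5-4\sigma},\ HQ^{4-6\sigma}\bigr\}\Bigr).
$$
It remains to show that the minimum is $O(Z^{2-2\sigma})$.

The smallest of the three terms containing $H$ is $HQ^{3-3\sigma-\kappa}$. The exponent of $Q$ here is not positive, so (5) gives
$$
HQ^{3-3\sigma-\kappa}\le Z^{2\kappa/3}\,Z^{(2/3)(3-3\sigma-\kappa)}=Z^{2-2\sigma}.
$$
This finishes the proof unless $\kappa=\sigma+3/5$. In that case it is enough to show that one of $Q^{18/5-4\sigma}$ and $HQ^{1-2\sigma}$ is at most $Z^{2-2\sigma}$.

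Suppose that both are larger, and write $Q=Z^x$. Since $H\le Z^{2\sigma/3+2/5}$, we get
$$
x\left(\tfrac{18}5-4\sigma\right)>2-2\sigma>0,\qquad
\tfrac83\sigma-\tfrac85>x(2\sigma-1)>0.
$$
Multiply these inequalities and cancel $x$. With $u=\sigma-3/4$, the result is
$$
\tfrac6{25}-\tfrac{32}3u^2>\tfrac14-4u^2,
$$
which is false. ∎

*Proof of Theorem 1.* Lemmas 3 and 4 give
$$
N_L(\sigma;T,T+T^a)\ll Z^{2-2\sigma+(13+3\ell)\delta}(\log T)^2.
$$
Since $Z=T^{D/2}$ and $\delta$ may be taken arbitrarily small, the theorem follows. ∎

## 6. Comparison with the earlier proof

The table lists the steps of [Ye, §2] that are no longer needed.

| Step in [Ye, §2] | In the proof above |
|---|---|
| Smoothing, Mellin inversion, contour shift, residues and Stirling's formula | The identity $\sum_N F_N(\rho)=-1$ |
| Truncation of the detecting sum and integral | None; the tail is the block $F_Y$ |
| Division into Type I and Type II zeros | One argument for all zeros |
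| Fourier inversion to move each zero to $\Re s=\sigma$, then truncation and re-spacing of the shifted points | The same single use of (3) |
| Hölder's inequality and an overlap count for Type II zeros | Chebyshev's inequality, which also allows $\ell<1$ |
| A second dyadic decomposition after powering, and regrouping of the points | None; $F_N^k$ is supported in $(Q,2Q]$ |
| The density theorems of [YZ], for three branches of Corollary 2 | Special cases of Theorem 1 |

The simplification is not bought with a stronger input. For Ye's Theorem 1.1 as he states it, one may take $\kappa=\sigma+3/5$ throughout. The displayed bound for $HQ^{3-3\sigma-\kappa}=HQ^{12/5-4\sigma}$ remains valid, because $12/5-4\sigma\le0$ for $\sigma\ge3/5$. The third entry of (4) is then unused. Apart from the elementary inequality (3), the proof quotes only facts that Ye also uses: the standard properties (A), (B) and (2), the mean value theorem, and [GM, Theorem 1.1].
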